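\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Conv}{Conv}

\title{A short proof of the existence of powerful p-values\\
and e-values for composite hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

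\begin{document}
\maketitle

\begin{abstract}
Which composite testing problems admit a p-value that is uniform under every
null distribution and stochastically smaller than uniform under every
alternative? Which admit an e-value with null mean exactly one and positive
e-power? For polytopes of hypotheses, Zhang, Ramdas and Wang proved, under
joint non-atomicity, that both exist precisely when the alternative avoids the
span of the null, and that disjointness suffices if exactness is dropped. Their
proof rests on simultaneous optimal transport. We give a self-contained
elementary proof that covers both cases at once. A nearest-point argument in a
Euclidean space produces a bounded function $h$ of the densities, and the
p-value is the root $T$ of $T+hT(1-T)=U$, where $U$ is uniform. The same
equation settles their conjecture on infinite hypotheses, which is true for
bounded e-variables and false for unbounded ones.
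\end{abstract}

\noindent\textbf{MSC:} 62G10, 62B15.\\
\textbf{Keywords:} p-values, e-values, composite hypothesis testing,
pivotality, randomization.

\section{Introduction}\label{sec:intro}

Let $\cP$ and $\cQ$ be nonempty sets of probability measures on a measurable
space $(\mathfrak X,\mathcal F)$, representing a null hypothesis and an
alternative. We are concerned with two existence questions.
\begin{quote}
\textbf{(Q-exact).} Is there a p-value that is exactly uniform under all of
$\cP$, or an e-value with mean exactly one under all of $\cP$, that has power
against all of $\cQ$?
\end{quote}
\begin{quote}
\textbf{(Q-general).} Is there such a p-value or e-value if it may be
conservative under $\cP$?
\end{quote}
\citet{ZRW}, henceforth ZRW, answered both questions for convex polytopes,
under a condition called joint non-atomicity. The answer to \textbf{(Q-exact)}
is yes if and only if $\cQ$ avoids the linear span of $\cP$, and the answer to
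\textbf{(Q-general)} is yes if and only if $\cQ$ avoids $\cP$.

The apparent difficulty is that an exact p-value must have the same \emph{law}
under all of $\cP$, while separating $\cQ$ from the span of $\cP$ only yields a
function $h$ with the same \emph{mean} under all of $\cP$. We remove this
difficulty by constructing a statistic $T$ whose law depends on the underlying
measure $R$ only through the mean of $h$:
\[
R(T\le t)=t+t(1-t)\,\E^R[h],\qquad 0\le t\le1.
\]
Validity, exactness and power can then all be read from the sign of $\E^R[h]$.

\medskip\noindent\textbf{Terminology.} We use the definitions of ZRW.
\begin{enumerate}
\item A statistic is \emph{pivotal} if its law under $P$ does not depend on
$P\in\cP$.
\item An \emph{e-variable} is a statistic $X\ge0$ with $\E^P[X]\le1$ for all
$P\in\cP$. It is \emph{exact} if equality always holds. It is \emph{nontrivial}
if $\E^Q[X]>1$ for all $Q\in\cQ$, and it has \emph{nontrivial e-power} if
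$\E^Q[\log X]>0$ for all $Q\in\cQ$.
\item A \emph{p-variable} is a statistic $T\ge0$ with $P(T\le t)\le t$ for all
$P\in\cP$ and $t\in(0,1)$. It is \emph{exact} if equality always holds. It is
\emph{nontrivial} if, for each $Q\in\cQ$, the function $t\mapsto Q(T\le t)-t$ on
$(0,1)$ is nonnegative and not identically zero.
\end{enumerate}

\noindent\textbf{Summary of contributions.}
Theorems~\ref{thm:exact} and~\ref{thm:general} are the characterizations of ZRW
(their Theorems 6.1 and 6.2, with Theorems 3.1 and 3.4 as the case of a simple
alternative). We prove them together from two short lemmas, without quoting any
transport, separation or minimax theorem. The p-variable is explicit, and its
power exceeds its level at \emph{every} level in $(0,1)$.
Theorem~\ref{thm:infinite} applies the same construction to infinite dominated
hypotheses and proves Conjecture 6.8 of ZRW for bounded e-variables. One side
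assertion in their Theorem 6.2, that its e-variable part needs no finiteness
assumption, is false as stated; Section~\ref{sec:infinite} gives a
counterexample and a corrected version. We do not study the maximization of
e-power.

\medskip\noindent\textbf{Related results.}
The proof of ZRW first transports all null measures to one measure, using a
convex-order criterion from \citet{Shen} and \citet{WZ}. Verifying the criterion
takes a variant of the Choquet--Meyer theorem and a geometric study of families
of hyperplanes. An induction on the dimension and two lemmas on stochastic order
then lead to the p-variable. None of these steps is needed here. We do keep the
easy parts of their argument, namely necessity and the passage from p-variables
to e-variables (their Appendix A), and we reprove them. Our
Lemma~\ref{lem:projection} also develops an idea of theirs. Their Remark 3.7
obtains an exact e-variable on a finite sample space by orthogonal projection,
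and notes that general densities need not lie in a Hilbert space. The obstacle
disappears if the reference measure is the sum of the hypotheses.

The work closest to our method is \citet[Chapter 3]{RW}. They show that bounded
powered e-variables, powered tests and powered p-variables exist together, the
last provided that a uniform variable independent of all other variables is
available. With the separation theorem of \citet{Kraft}, this answers
\textbf{(Q-general)} under external randomization. We follow the same plan of
separating first and randomizing afterwards. In our version one identity
replaces the conversions through tests, preserves exactness, and needs a uniform
variable independent of the densities only.

The ingredients of that identity are classical. Forming a similar test by adding
a small multiple of a bounded unbiased estimator of zero to the level goes back
to \citet{LS}. Nested randomized tests define a randomized p-value; see
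\citet{GM}. The map $t\mapsto t+at(1-t)$ is the quadratic rank transmutation of
\citet{SB}, and it is also a conditional distribution function of the
Farlie--Gumbel--Morgenstern copula.

Finally, two recent papers address neighbouring questions. \citet{LRR} extend
Kraft's theorem to undominated hypotheses, and \citet{HC} find the asymptotic
e-power of exact pivotal e-variables, using the transport criterion among their
tools.

\medskip\noindent\textbf{Notation.}
$\Span$ and $\Conv$ denote the sets of finite linear and finite convex
combinations. We write $\|\cdot\|_{\mathrm{TV}}$ for the total variation norm,
$a^\pm$ for the positive and negative parts of $a$, and $\mathrm U_1$ for the
uniform law on $[0,1]$. Results of ZRW are numbered as in the arXiv version.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} establishes the identity above, and
Section~\ref{sec:finite} completes the proof of the main theorems.
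Section~\ref{sec:infinite} treats infinite hypotheses, with its proof in
Appendix~\ref{app}. Section~\ref{sec:summary} concludes.

\section{Preliminaries on joint non-atomicity and randomization}
\label{sec:prelim}

Suppose that a probability measure $\mu$ dominates $\cP\cup\cQ$; such a $\mu$
always exists for finite hypotheses. Fix densities $f_R=\dd R/\dd\mu$ with values
in $[0,\infty)$, and put
\[
\cG=\sigma(f_R:R\in\cP\cup\cQ).
\]

\begin{definition}[ZRW, Definition 2.2]
Condition (JA), or \emph{joint non-atomicity}, holds if $\mu$ and the densities
can be chosen so that, under $\mu$, some real random variable $\xi$ has an
atomless law and is independent of $\cG$.
\end{definition}

Whenever (JA) is assumed, we work with such a choice. Evaluating the continuous
distribution function of $\xi$ at $\xi$ gives a $[0,1]$-valued variable $U$
that, under $\mu$, is uniform and independent of $\cG$.

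\begin{lemma}\label{lem:identity}
Assume \textup{(JA)}, and let $h$ be $\cG$-measurable with $|h|\le1$. The
equation
\begin{equation}\label{eq:T}
T+hT(1-T)=U
\end{equation}
defines a unique $[0,1]$-valued random variable $T$, and
\begin{equation}\label{eq:identity}
R(T\le t)=t+t(1-t)\,\E^R[h]
\qquad\text{for all }R\in\cP\cup\cQ,\ t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
For $|a|\le1$, the map $t\mapsto t+at(1-t)$ fixes $0$ and $1$ and has derivative
$1+a(1-2t)>0$ on $(0,1)$, so it is an increasing bijection of $[0,1]$. Hence $T$
is well defined, and $\{T\le t\}=\{U\le t+ht(1-t)\}$ is measurable. Both $f_R$
and $h$ are $\cG$-measurable, so conditioning on $\cG$ under $\mu$ gives
\[
R(T\le t)=\E^\mu\big[f_R\,\mathbf 1_{\{U\le t+ht(1-t)\}}\big]
=\E^\mu\big[f_R\,(t+ht(1-t))\big]=t+t(1-t)\,\E^R[h].\qedhere
\]
\end{proof}

\section{Composite null and composite alternative}\label{sec:finite}

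In this section $\cP=\{P_1,\dots,P_L\}$ and $\cQ=\{Q_1,\dots,Q_M\}$. The first
theorem answers \textbf{(Q-exact)} and the second answers \textbf{(Q-general)}.

\begin{theorem}[ZRW]\label{thm:exact}
Under \textup{(JA)}, these five statements are equivalent:
\begin{enumerate}[(a)]
\item some exact p-variable is nontrivial;
\item some bounded e-variable is exact, is pivotal, and has nontrivial e-power;
\item some exact e-variable is nontrivial;
\item some pivotal statistic has a null law $F$ outside the convex hull of its
laws $G_1,\dots,G_M$ under $Q_1,\dots,Q_M$;
\item $\Span\cP\cap\Conv\cQ=\emptyset$.
\end{enumerate}
In (d), one may also require $F,G_1,\dots,G_M$ to be atomless. Statements (c)
and (e) remain equivalent without \textup{(JA)}.
\end{theorem}

\begin{theorem}[ZRW]\label{thm:general}
Under \textup{(JA)}, these four statements are equivalent:
\begin{enumerate}[(a)]
\item some p-variable is nontrivial;
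\item some bounded e-variable has nontrivial e-power;
\item some e-variable is nontrivial;
\item $\Conv\cP\cap\Conv\cQ=\emptyset$.
\end{enumerate}
Statements (c) and (d) remain equivalent without \textup{(JA)}.
\end{theorem}

To treat the theorems together, let $\cC=\Span\cP$ in the \emph{exact case}
(Theorem~\ref{thm:exact}) and $\cC=\Conv\cP$ in the \emph{general case}
(Theorem~\ref{thm:general}). The last item of each theorem then reads
\begin{equation}\label{eq:S}
\cC\cap\Conv\cQ=\emptyset.\tag{S}
\end{equation}
We need one more lemma, which does not use (JA).

\begin{lemma}\label{lem:projection}
If \eqref{eq:S} holds, there is a $\cG$-measurable $h$ with $|h|\le1$ such that
$\E^P[h]\le0<\E^Q[h]$ for all $P\in\cP$ and $Q\in\cQ$. In the exact case,
$\E^P[h]=0$ for all $P\in\cP$.
\end{lemma}

\begin{proof}
Let $\rho=\sum_{R\in\cP\cup\cQ}R$. Each $R\in\cP\cup\cQ$ has the $\rho$-density
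$f_R/\sum_{R'\in\cP\cup\cQ}f_{R'}$, with $0/0=0$, and this density is
$\cG$-measurable and at most one. So every element of the finite-dimensional
space $V=\Span(\cP\cup\cQ)$ has a bounded $\cG$-measurable $\rho$-density. Give
$V$ the inner product
\[
\langle D,R\rangle=\int\frac{\dd D}{\dd\rho}\,\frac{\dd R}{\dd\rho}\,\dd\rho
=\int\frac{\dd D}{\dd\rho}\,\dd R.
\]
Since $\cC$ is closed and $\Conv\cQ$ is compact, there is a closest pair
$P^*\in\cC$, $Q^*\in\Conv\cQ$. By \eqref{eq:S}, $D=Q^*-P^*\ne0$. Moving $P^*$
towards $P\in\cC$, or $Q^*$ towards $Q\in\cQ$, cannot shorten $D$, so
\[
\langle D,P-P^*\rangle\le0\le\langle D,Q-Q^*\rangle.
\]
In the exact case the first inequality is an equality, because it also applies
to $2P^*-P\in\cC$. Put $g=\dd D/\dd\rho-\langle D,P^*\rangle$. For $P\in\cP$ and
$Q\in\cQ$,
\[
\E^P[g]=\langle D,P-P^*\rangle,\qquad
\E^Q[g]=\langle D,Q-Q^*\rangle+\langle D,D\rangle>0.
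\]
Take $h=g/\sup|g|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:general}]
\eqref{eq:S}$\Rightarrow$(a). Take $h$ from Lemma~\ref{lem:projection} and $T$
from Lemma~\ref{lem:identity}. By \eqref{eq:identity},
\[
P(T\le t)\le t<Q(T\le t)\qquad\text{for all }P\in\cP,\ Q\in\cQ,\ t\in(0,1),
\]
with equality on the left in the exact case. In that case $T$ also gives
Theorem~\ref{thm:exact}(d). Its laws are atomless by \eqref{eq:identity}, and
$F=\mathrm U_1$ assigns mass $1/2$ to $[0,1/2]$ while every $G_j$ assigns more.

(a)$\Rightarrow$(b). Let $T$ be any p-variable as in (a), and put
$Y=1-2\min(T,1)$. Then $|Y|\le1$ and
\begin{equation}\label{eq:Y}
\E^R[Y]=2\int_0^1\big(R(T\le t)-t\big)\,\dd t.
\end{equation}
This is at most zero for $R\in\cP$. It is positive for $R\in\cQ$, since the
integrand is then nonnegative, right-continuous and somewhere positive. Let
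$\delta=\inf_{Q\in\cQ}\E^Q[Y]\in(0,1]$. Then $X=1+\delta Y/2$ is a bounded
e-variable, and it is exact and pivotal if $T$ is exact. Since
$\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation}\label{eq:epower}
\E^Q[\log X]\ge\frac\delta2\,\E^Q[Y]-\frac{\delta^2}4\ge\frac{\delta^2}4
\qquad\text{for all }Q\in\cQ.
\end{equation}

(b)$\Rightarrow$(c). Use $\log x\le x-1$.

(c)$\Rightarrow$\eqref{eq:S}. If \eqref{eq:S} fails, then
$\sum_ia_iP_i=\sum_jb_jQ_j$ for a probability vector $(b_j)$ and real numbers
$a_i$, which are nonnegative in the general case. Comparing total masses gives
$\sum_ia_i=1$. Integrating an e-variable $X$ as in (c) against
$\sum_ia_i^+P_i=\sum_ia_i^-P_i+\sum_jb_jQ_j$ yields the contradiction
\[
1<\sum_jb_j\E^{Q_j}[X]=\sum_ia_i\E^{P_i}[X]\le1.
\]
Likewise, a pivotal statistic maps the relation $\sum_ia_iP_i=\sum_jb_jQ_j$ to
$F=\sum_jb_jG_j$. So Theorem~\ref{thm:exact}(d) implies \eqref{eq:S}.

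Finally, (c)$\Rightarrow$\eqref{eq:S} did not use (JA). For the converse without
(JA), take $X=1+h$.
\end{proof}

\begin{corollary}\label{cor:polytope}
Both theorems hold for testing the polytope $\Conv\cP$ against the polytope
$\Conv\cQ$, with \textup{(JA)} imposed on the vertices.
\end{corollary}

\begin{proof}
The quantities $R(T\le t)$, $\E^R[X]$ and $\E^R[\log X]$, and the law of a
statistic under $R$, are affine in $R$. So each listed property holds for the
polytopes if and only if it holds for $\cP$ and $\cQ$.
\end{proof}

\begin{remark}
The construction is explicit. The pair $(P^*,Q^*)$ solves a convex quadratic
program in $L+M$ variables. In the exact case with a simple alternative $Q$, the
function $h$ is proportional to the least-squares residual of $\dd Q/\dd\rho$ on
$\dd P_1/\dd\rho,\dots,\dd P_L/\dd\rho$. Solving \eqref{eq:T} gives, with
$0/0=0$,
\[
T=\frac{2U}{1+h+\sqrt{(1+h)^2-4hU}}.
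\]
Compare this with the p-variable $U/(1+h)$ given by the randomized Markov
inequality of \citet{RM}. Its distribution function $\E^R[\min\{1,t(1+h)\}]$ is
not affine in $h$, so it need not be exact. The factor $1-t$ in
\eqref{eq:identity} makes the truncation at one unnecessary.
\end{remark}

\section{Infinite null and alternative}\label{sec:infinite}

Lemma~\ref{lem:identity} does not use finiteness, so only the separation step
has to change when $\cP$ and $\cQ$ are infinite.

\begin{theorem}\label{thm:infinite}
Let $\cP\cup\cQ$ be dominated. Under \textup{(JA)}, these four statements are
equivalent:
\begin{enumerate}[(a)]
\item some exact p-variable $T$ satisfies $\inf_{Q\in\cQ}Q(T\le t)>t$ for all
$t\in(0,1)$;
\item some bounded, exact and pivotal e-variable $X$ satisfies
$\inf_{Q\in\cQ}\E^Q[\log X]>0$;
\item some bounded exact e-variable $X$ satisfies
$\inf_{Q\in\cQ}\E^Q[\log X]>0$;
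\item $\inf\{\|Q-P\|_{\mathrm{TV}}:P\in\Span\cP,\ Q\in\Conv\cQ\}>0$.
\end{enumerate}
Statements (c) and (d) remain equivalent without \textup{(JA)}. All of this also
holds if the words ``exact'' and ``pivotal'' are deleted and $\Span\cP$ is
replaced by $\Conv\cP$.
\end{theorem}

Since $\Span\cP$ is symmetric, (d) is the condition
$0\notin\overline{\overline{\Span}\,\cP+\overline{\Conv}\,\cQ}$ of ZRW. The
equivalence of (c) and (d) is the main assertion of their Theorem 6.7, and its
non-exact version follows from Kraft's theorem. The equivalence of (b) and (d)
is their Conjecture 6.8 with the word ``bounded'' added. The next example shows
that this word is needed, and that positive distance cannot be weakened to
disjointness.

\begin{example}\label{ex:counter}
\begin{enumerate}[(i)]
\item \emph{Conjecture 6.8 of ZRW fails for unbounded e-variables.} Let $W_m$ be
the exponential law with mean $m$. On $[0,\infty)\times[0,1]$, test
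$P=W_1\otimes\mathrm U_1$ against
\[
Q_n=\big((1-1/n)W_1+(1/n)W_n\big)\otimes\mathrm U_1,\qquad n\ge2.
\]
Condition (JA) holds, and (d) fails because $\|Q_n-P\|_{\mathrm{TV}}\le2/n$. Yet
$X(x,u)=e^{x/2}/2$ is an exact pivotal e-variable, and
$\E^{Q_n}[\log X]=1-1/(2n)-\log2\ge3/4-\log2>0$.

\item \emph{Theorem~\ref{thm:general} needs finiteness}, contrary to the last
sentence of Theorem 6.2 of ZRW. The sets $\cP=\{\mathrm{Ber}(p):0<p<1/2\}$ and
$\cQ=\{\mathrm{Ber}(1/2)\}$ are convex, dominated and disjoint. Letting
$p\uparrow1/2$ shows that every e-variable has mean at most one under
$\mathrm{Ber}(1/2)$.

\item \emph{Disjoint closures do not imply (d), even for tight $\cQ$}, contrary
to the last sentence of Theorem 6.7 of ZRW. On $[0,1]$, let $\cP$ consist of the
point masses $P_n=\delta_{1/n}$ and $\cQ$ of the measures
$Q_n=(1-1/n)\delta_{1/n}+(1/n)\delta_0$, for $n\ge2$. Then (d) fails. Every
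$R\in\overline{\Conv}\,\cQ$ is a probability measure on $\{0,1/2,1/3,\dots\}$
with $R(\{0\})=\sum_{n\ge2}R(\{1/n\})/(n-1)$. Hence $R(\{0\})>0$, and so
$R\notin\overline{\Span}\,\cP$.
\end{enumerate}
\end{example}

\section{Summary}\label{sec:summary}

Under joint non-atomicity, equation \eqref{eq:T} turns a bounded function of the
densities with null mean zero into an exactly uniform p-value. The existence
theory for polytopes thereby reduces to finding a closest pair of points in a
Euclidean space. Our p-values and e-values are not designed to be optimal. For
maximizing e-power under exactness and pivotality, we refer to the transport
methods and the SHINE construction of ZRW.

\begin{thebibliography}{99}

\bibitem[Geyer and Meeden(2005)]{GM}
Geyer, C. J. and Meeden, G. D. (2005). Fuzzy and randomized confidence intervals
and P-values. \emph{Statist. Sci.} \textbf{20} 358--366.

\bibitem[He and Cheng(2026)]{HC}
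He, H. and Cheng, G. (2026). Asymptotically lossless exact and pivotal e-values.
arXiv:2609.27923.

\bibitem[Kraft(1955)]{Kraft}
Kraft, C. (1955). Some conditions for consistency and uniform consistency of
statistical procedures. \emph{Univ. California Publ. Statist.} \textbf{2}
125--141.

\bibitem[Larsson et~al.(2026)]{LRR}
Larsson, M., Ramdas, A. and Ruf, J. (2026). A complete characterization of
testable hypotheses. arXiv:2601.05217.

\bibitem[Lehmann and Scheff\'e(1950)]{LS}
Lehmann, E. L. and Scheff\'e, H. (1950). Completeness, similar regions, and
unbiased estimation: Part I. \emph{Sankhy\=a} \textbf{10} 305--340.

\bibitem[Ramdas and Manole(2023)]{RM}
Ramdas, A. and Manole, T. (2023). Randomized and exchangeable improvements of
Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.

\bibitem[Ramdas and Wang(2025)]{RW}
Ramdas, A. and Wang, R. (2025). Hypothesis testing with e-values.
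\emph{Found. Trends Stat.} \textbf{1} 1--390. arXiv:2410.23614.

\bibitem[Shaw and Buckley(2009)]{SB}
Shaw, W. T. and Buckley, I. R. C. (2009). The alchemy of probability
distributions: beyond Gram--Charlier expansions, and a skew-kurtotic-normal
distribution from a rank transmutation map. arXiv:0901.0434.

\bibitem[Shen et~al.(2019)]{Shen}
Shen, J., Shen, Y., Wang, B. and Wang, R. (2019). Distributional compatibility
for change of measures. \emph{Finance Stoch.} \textbf{23} 761--794.

\bibitem[Wang and Zhang(2022)]{WZ}
Wang, R. and Zhang, Z. (2022). Simultaneous optimal transport.
arXiv:2201.03483.

\bibitem[Zhang, Ramdas and Wang(2024)]{ZRW}
Zhang, Z., Ramdas, A. and Wang, R. (2024). On the existence of powerful p-values
and e-values for composite hypotheses. \emph{Ann. Statist.} \textbf{52}
2241--2267. arXiv:2305.16539.

\end{thebibliography}

\appendix
\section{Proof of the result in Section~\ref{sec:infinite}}\label{app}

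As in Kraft's theorem and Theorem 6.7 of ZRW, we use the Hahn--Banach theorem:
if a convex subset of a normed space has distance $\varepsilon>0$ from the
origin, then some continuous linear functional is at least $\varepsilon$ on it.
We apply it in $L^1(\mathfrak X,\cG,\mu)$, so that the separating function is
$\cG$-measurable.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\cC$ be $\Span\cP$ in the exact case and $\Conv\cP$ in the general case.

(d)$\Rightarrow$(a). The $\mu$-densities of the measures $Q-P$, for
$Q\in\Conv\cQ$ and $P\in\cC$, form a convex subset of
$L^1(\mathfrak X,\cG,\mu)$ at some distance $\varepsilon>0$ from the origin. The
dual of this space is $L^\infty(\mathfrak X,\cG,\mu)$. So there is a bounded
$\cG$-measurable $g$ with $\int g\,\dd Q\ge\int g\,\dd P+\varepsilon$ for all
such $P$ and $Q$. In particular, $c=\sup_{P\in\cC}\int g\,\dd P$ is finite. In
the exact case, $P\mapsto\int g\,\dd P$ is linear and bounded above on a vector
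space, so it vanishes and $c=0$. Thus $h=(g-c)/\sup|g-c|$ has the properties in
Lemma~\ref{lem:projection}, and moreover $\inf_{Q\in\cQ}\E^Q[h]>0$. Now (a)
follows from \eqref{eq:identity}.

(a)$\Rightarrow$(b). With $Y=1-2\min(T,1)$, equation \eqref{eq:Y} gives
\[
\delta=\inf_{Q\in\cQ}\E^Q[Y]
\ge2\int_0^1\Big(\inf_{Q\in\cQ}Q(T\le t)-t\Big)\,\dd t>0.
\]
As before, $X=1+\delta Y/2$ is a bounded e-variable satisfying
\eqref{eq:epower}, and it is exact and pivotal if $T$ is exact.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(d). For $P\in\cC$ we have $\int(X-1)\,\dd P\le0$. Hence, for
$Q\in\Conv\cQ$,
\[
\sup|X-1|\cdot\|Q-P\|_{\mathrm{TV}}\ge\int(X-1)\,\dd(Q-P)
\ge\inf_{Q'\in\cQ}\E^{Q'}[\log X]>0.
\]

Neither this step nor the construction of $h$ used (JA). To obtain
(d)$\Rightarrow$(c) without (JA), take $X=1+\delta h/2$ with
$\delta=\inf_{Q\in\cQ}\E^Q[h]$, and apply \eqref{eq:epower} with $Y=h$.
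\end{proof}

\end{document}
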